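\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pr}{Proposition}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Nc}{\mathcal{N}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}
\begin{document}

\title{Limit law for the number of cycles in fully asymmetric neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $J$ be an $N\times N$ matrix with zero diagonal whose other entries are independent centred Gaussian variables of variance $1/N$, and let $F(x)=\sign(Jx)$ act on $\{-1,1\}^N$.
Hwang, Folli, Lanza, Parisi, Ruocco and Zamponi conjectured that, for every $L$, the mean number of cycles of $F$ of length $L$ has exponential growth rate zero, and they predicted its limit.
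We prove their prediction, uniformly for $L\leq N^{1/50}$, and we determine the joint limit law of the cycle counts.
They are asymptotically described by conditionally independent Poisson variables whose random means are proportional to
\[
 \det\big(I\mp(2/\pi)^{L/2}J^L\big)^{-1}.
\]
We also prove a central limit theorem for the number of cycles of length at most $M$, where $1\ll M\leq N^{1/60}$. In particular, the number of attractors tends to infinity.
\end{abstract}

\section{Introduction}

This paper is concerned with the periodic orbits of a deterministic network of binary neurons with independent random couplings.

Such networks were studied by Amari \cite{Amar} in the 1970s, and later as asymmetric spin glasses at zero temperature \cite{GutfRegeYoun,CrisFalcVulp}.
If the couplings are symmetric, there is an energy function and every cycle has length one or two.
If they are independent, cycles of any length may occur.
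The usual point of comparison is then a uniformly random map of the state space \cite{DerrFlyv}, whose short cycles are counted by asymptotically independent Poisson variables.
A network has only about $N^2$ parameters for its $2^N$ transitions, so it is not clear how far this comparison can be trusted.
We first recall what has been predicted.

\emph{Long cycles.}
Simulations \cite{GutfRegeYoun,CrisFalcVulp} show typical periods that are exponential in $N$.
Bastolla and Parisi \cite{BastPari} explained this by treating the overlaps along an orbit as a Markov chain; see also \cite{ToyoHuan}.
In their picture the mean number of cycles of length $L$ is of order $1/L$ up to an exponentially large cutoff, so that the number of attractors grows linearly in $N$.

\emph{Cycles of a given length.}
By symmetry, the mean number of fixed points is exactly one.
For longer cycles, Hwang, Folli, Lanza, Parisi, Ruocco and Zamponi \cite{Hwan} used the formalism of \cite{GardDerrMott} to write the mean as an integral over overlaps.
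They examined the saddle points for $L\leq 3$, conjectured that the one with zero overlaps dominates for every $L$, and computed its contribution.
Fixed points of sparse networks were recently considered in \cite{Marc}.
We are not aware of a proof of the conjecture of \cite{Hwan}, of a result on the joint law of the cycle counts, or of a proof that the number of attractors diverges.

We now define the model.
Let $J_{ij}$, $1\leq i\neq j\leq N$, be independent centred Gaussian variables of variance $1/N$, let $J_{ii}=0$, and put
\[
 F(x)=\sign(Jx),\qquad x\in\{-1,1\}^N,
\]
where the sign is taken entrywise.
The map $F$ is almost surely well defined and odd, so it acts on the pairs $\{x,-x\}$.
A cycle of this action has \emph{type} $(L,s)$, $s=\pm1$, if it has length $L$ and its points satisfy $F^L(x)=sx$.
Let $C_{L,s}$ be the number of such cycles.
A cycle of type $(L,+)$ gives two cycles of $F$ of length $L$, and a cycle of type $(L,-)$ gives one of length $2L$.
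The number of cycles of $F$ of length $L$ is therefore
\[
 n_L=2C_{L,+}+C_{L/2,-},
\]
where the last term is absent for odd $L$.

\begin{conj}[{\cite[Section~3.4]{Hwan}}]
For every $L$ we have $N^{-1}\log\E n_L\to0$, and the mean is dominated by cycles whose points, taken up to sign, are asymptotically orthogonal.
\end{conj}

Throughout the paper $\kappa=2/\pi$. Define
\[
 a_{L,s}=(1-\kappa^L)^{-\lfloor (L-1)/2\rfloor}\times
 \begin{cases}
 1,& L\text{ odd},\\
 e^{-s\kappa}(1-s\kappa)^{-1},& L=2,\\
 (1-s\kappa^{L/2})^{-1},& L\geq4\text{ even}.
 \end{cases}
\]

\begin{thm}\label{thm:mean}
Uniformly in $L\leq N^{1/50}$ and $s=\pm1$,
\[
 \E C_{L,s}=\frac{a_{L,s}}{2L}\big(1+O(N^{-1/10})\big).
\]
Moreover, there is $c>0$ such that for large $N$, with probability at least $1-\exp(-cN^{2/25})$, any two states $x\neq\pm y$ lying on cycles of length at most $\frac12N^{1/50}$ satisfy $|x\cdot y|\leq N^{0.54}$.
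\end{thm}

This proves the conjecture for Gaussian couplings.
To describe the limit law, let $Z_2,Z_3,\ldots$ be independent standard Gaussian variables and set
\begin{equation}\label{eq:T}
 T_1=0,\qquad T_r=\sqrt r\,Z_r+1_{\{r\text{ even},\ r\geq4\}}\quad(r\geq2).
\end{equation}
Let $\beta_1=e^{\kappa}(1-\kappa)$ and $\beta_L=1-\kappa^L$ for $L\geq2$, and put
\[
 \Lambda^{N}_{L,s}=\frac{\beta_L}{2L\det(I-s\kappa^{L/2}J^L)},
 \qquad
 \Lambda_{L,s}=\frac{\beta_L}{2L}\exp\Big(\sum_{j\geq1}\frac{s^j\kappa^{jL/2}}{j}\,T_{jL}\Big).
\]

\begin{thm}\label{thm:law}
As $N\to\infty$, the finite-dimensional distributions of $(C_{L,s},\Lambda^N_{L,s})_{L,s}$ converge to those of $(C^*_{L,s},\Lambda_{L,s})_{L,s}$, where, conditionally on $(Z_r)$, the $C^*_{L,s}$ are independent Poisson variables with means $\Lambda_{L,s}$.
\end{thm}

\begin{thm}\label{thm:clt}
Let $A(M)=\sum_{L\leq M}n_L$. If $M\to\infty$ and $M\leq N^{1/60}$, then
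\[
 \frac{A(M)-\frac32\log M}{\sqrt{\frac52\log M}}
\]
converges in law to a standard Gaussian variable.
\end{thm}

\begin{rem}
The cycle counts are neither Poisson nor independent in the limit.
For example, $\E[C_{1,+}C_{2,+}]/(\E C_{1,+}\E C_{2,+})$ tends to $(1-\kappa^2)^{-1}$.
Theorem~\ref{thm:law} says that all the dependence is carried by the characteristic polynomial of $J$ on the circle of radius $\sqrt{\pi/2}$.
Since $2L\Lambda_{L,s}\to1$ exponentially fast, the comparison with a random map becomes accurate as $L$ grows.
\end{rem}

\begin{rem}
By Theorem~\ref{thm:clt}, with probability tending to one the network has at least $(\frac1{40}-o(1))\log N$ attractors, and some of them are longer than $N^{1/61}$.
We have not optimised the exponents.
The predictions of \cite{BastPari} concerning exponentially long cycles, and hence the linear growth of the total number of attractors, are not proved here.
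Nor do we treat non-Gaussian couplings.
\end{rem}

\emph{Outline of the proof.}
In Section~2 we replace the iteration of $F$ by a single cyclic equation for a matrix whose columns are all the points of several cycles.
The three theorems follow from two statements about this equation.
Sections~3 and~4 contain notation and tools, and the two statements are proved in Section~5.
Once the overlaps of the columns are fixed, the mean number of solutions is essentially the probability that independent samples reproduce these same overlaps.
This rules out every saddle point except the trivial one.
Near that point the overlap equation is governed by signed cyclic shifts, and we justify the Gaussian computation of \cite{Hwan} in growing dimension.
Finally, we show that the presence of given cycles shifts the traces of the powers of $J$ by explicit constants.
Deducing a limit law from such shifts is an adaptation of the small subgraph conditioning method of Robinson--Wormald and Janson \cite{RobiWorm,Jans}.

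\section{Reduction to a cyclic fixed point equation}

\emph{The cyclic equation.}
Let $\sigma$ be a $k\times k$ signed permutation matrix, and consider
\begin{equation}\label{eq:cyc}
 \sign(JX)=X\sigma,\qquad X\in\{-1,1\}^{N\times k}.
\end{equation}
This is a nonlinear form of the block cyclic linearisation used for products of random matrices \cite{BurdJaniWacl,Nemi}.
In terms of the columns $x^1,\ldots,x^k$ of $X$ it reads $F(x^a)=s_ax^{\varpi(a)}$, where the permutation $\varpi$ and the signs $s_a$ are determined by $\sigma$.
A cycle of $\varpi$ has type $(L,s)$ if it has length $L$ and the product of its signs is $s$.
Let $m_{L,s}$ be the number of these cycles.

Call $X$ \emph{proper} if no two of its columns are equal or opposite, and let $\Nc_\sigma$ be the number of proper solutions of \eqref{eq:cyc}.
Such a solution assigns to the cycles of $\varpi$ distinct cycles of the network of the same types.
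On a cycle of length $L$, one column can be chosen in $2L$ ways and determines the others.
Writing $(C)_m=C(C-1)\cdots(C-m+1)$, we obtain
\begin{equation}\label{eq:fact}
 \Nc_\sigma=\prod_{L,s}(2L)^{m_{L,s}}\,(C_{L,s})_{m_{L,s}}.
\end{equation}

\emph{The action on overlaps.}
Let $d=\binom k2$. For a row vector $\xi\in\{-1,1\}^k$, let $u(\xi)=(\xi_a\xi_b)_{a<b}\in\RR^d$.
There is a signed permutation matrix $S$ of size $d$ such that
\[
 u(\xi\sigma)=Su(\xi).
\]
It represents the map $B\mapsto\sigma^TB\sigma$ on symmetric matrices with zero diagonal. Put
\[
 t_r=\tr\sigma^r=\sum_{s}\sum_{L\mid r}m_{L,s}Ls^{r/L},
 \qquad
 p_r=\sum_s\sum_{L\mid r}m_{L,s}L .
\]
The $r$th power of this map has trace $\frac12(t_r^2+t_{2r})$ on all symmetric matrices and trace $p_r$ on the diagonal ones. Hence
\begin{equation}\label{eq:a}
 a_\sigma:=\frac{e^{-\kappa\tr S}}{\det(I-\kappa S)}
 =\exp\Big(\sum_{r\geq2}\frac{\kappa^r}{r}\Big(\frac{t_r^2+t_{2r}}2-p_r\Big)\Big).
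\end{equation}
For $k=1$ this means $a_\sigma=1$.

The following two results are proved in Section~5.

\begin{thm}\label{thm:moment}
Uniformly in $k\leq N^{1/50}$ and $\sigma$, for large $N$:
\begin{itemize}
\item[(i)] the mean number of proper solutions of \eqref{eq:cyc} with $|x^a\cdot x^b|>N^{0.54}$ for some $a\neq b$ is at most $\exp(-cN^{2/25})$;
\item[(ii)] $\E\Nc_\sigma=a_\sigma(1+O(N^{-1/10}))$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:trace}
For fixed $\sigma$ and any bounded continuous function $\phi$ of finitely many coordinates,
\[
 \E\big[\Nc_\sigma\,\phi\big((\tr J^r)_{r\geq2}\big)\big]\longrightarrow
 a_\sigma\,\E\,\phi\big((T_r+\kappa^{r/2}t_r)_{r\geq2}\big).
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Let $\sigma$ consist of one cycle of type $(L,s)$.
Then $S$ is a direct sum of signed cyclic shifts, indexed by the distance $j$ between two points of the cycle.
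For $1\leq j<L/2$ the shift has length $L$. Its total sign is $+1$, because each $s_a$ occurs twice.
For $j=L/2$ the shift has length $L/2$ and total sign $s$.
A shift of length $n$ and total sign $\epsilon$ contributes the factor $1-\epsilon\kappa^n$ to $\det(I-\kappa S)$.
Also, $\tr S=s$ if $L=2$ and $\tr S=0$ otherwise.
Thus $a_\sigma=a_{L,s}$, and the first claim follows from \eqref{eq:fact} and Theorem~\ref{thm:moment}(ii).

For the second claim, sum Theorem~\ref{thm:moment}(i) over the polynomially many choices of one or two cycle types.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
By Lemma~\ref{lem:powers}(iii) below, $(\tr J^r)_r$ converges in law to $T=(T_r)_r$.
The counts are tight by Theorem~\ref{thm:mean}.
Let $(C^*,T)$ be any joint subsequential limit of the counts and the traces.

Fix $\sigma$ and put $v_r=\kappa^{r/2}t_r/\sqrt r$.
The definition of $\Lambda_{L,s}$, together with \eqref{eq:T} and \eqref{eq:a}, gives
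\[
 \prod_{L,s}(2L\Lambda_{L,s})^{m_{L,s}}
 =\exp\Big(\sum_{r\geq2}\frac{\kappa^{r/2}t_rT_r-\kappa^rp_r}{r}\Big)
 =a_\sigma\exp\Big(\sum_{r\geq2}\Big(v_rZ_r-\frac{v_r^2}2\Big)\Big).
\]
The last exponential is the density of the Gaussian shift $Z_r\mapsto Z_r+v_r$, which takes $T_r$ to $T_r+\kappa^{r/2}t_r$.
By \eqref{eq:fact} and Theorem~\ref{thm:moment}, all moments of the counts stay bounded as $N\to\infty$.
We may therefore pass to the limit in Theorem~\ref{thm:trace}, which gives
\[
 \E\Big[\phi(T)\prod_{L,s}(C^*_{L,s})_{m_{L,s}}\Big]
 =\E\Big[\phi(T)\prod_{L,s}\Lambda_{L,s}^{m_{L,s}}\Big].
\]
This holds for all $\phi$ and all finitely supported $(m_{L,s})$.
So the conditional factorial moments of $C^*$ given $T$ are almost surely those of independent Poisson variables with means $\Lambda_{L,s}$.
These laws are determined by their moments, which identifies the limit.

It remains to include $\Lambda^N$.
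Write $\det(I-zJ)=\sum_n e_n(-z)^n$.
The coefficient $e_n$ is a sum of $\binom Nn n!$ orthogonal terms, each with second moment at most $N^{-n}$. Hence $\E e_n^2\leq1$.
For $|z|<1$ the tail of the series is therefore small in $L^1$, uniformly in $N$.
By Newton's identities, each $e_n$ is a fixed polynomial in the traces.
It follows that $\det(I-zJ)$ converges to $\exp(-\sum_rT_rz^r/r)$, jointly with the counts and for any finitely many such $z$.
The identity
\[
 \det(I-s\kappa^{L/2}J^L)=\prod_{\omega^L=s}\det(I-\sqrt\kappa\,\omega J)
\]
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Put $L_0=\lceil(\log\log M)^2\rceil$ and
\[
 P_\pm=\sum_{L_0\leq L\leq M}C_{L,\pm},
 \qquad
 \lambda=\sum_{L_0\leq L\leq M}\frac1{2L}=\frac12\log M+O(\log L_0).
\]
The constants $a_{L,s}$ are bounded, so Theorem~\ref{thm:mean} gives
\[
 \E|A(M)-2P_+-P_-|=O(\log L_0)=o(\sqrt{\log M}).
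\]

Fix $m,m'\geq0$, and let $\sigma$ have $m+m'$ cycles with lengths in $[L_0,M]$.
Its size is at most $N^{1/50}$ for large $N$.
We have $t_r=p_r=0$ for $r<L_0$, and $|t_r|\leq p_r\leq(m+m')r$ for all $r$.
Thus \eqref{eq:a} gives $a_\sigma=1+O(L_0\kappa^{L_0/2})$, with a constant depending on $m$ and $m'$.
Using \eqref{eq:fact} and summing over the ordered lists of lengths, we get
\[
 \E[(P_+)_m(P_-)_{m'}]=\lambda^{m+m'}\big(1+O(L_0\kappa^{L_0/2}+N^{-1/10})\big).
\]
The error is smaller than any power of $1/\lambda$.
Each mixed moment of $(P_+-\lambda,P_--\lambda)$ therefore differs by $o(1)$ from its value for two independent Poisson variables of mean $\lambda$.
By the method of moments, $(2P_++P_--3\lambda)/\sqrt{5\lambda}$ is asymptotically standard Gaussian.
\end{proof}

\section{Notations and definitions}

From now on $\gamma=1/50$, $k\leq N^\gamma$ and $N$ is large.
The letters $C,c$ denote positive constants.
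They are absolute, as are the constants in $O(\cdot)$, except in Sections~4.2 and~5.3, where they may depend on $\sigma$ and on the fixed powers of $J$ under consideration.
The symbols $O_P$ and $o_P$ refer to bounds in probability.

We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and scalar product, and $\|\cdot\|_1$, $\|\cdot\|_\infty$ for the $\ell^1$ and $\ell^\infty$ norms of a vector.
The operator and Frobenius norms of a matrix are $\|\cdot\|$ and $\|\cdot\|_F$.

Let $\xi_1,\ldots,\xi_N$ be the rows of $X\in\{-1,1\}^{N\times k}$, and define
\[
 u_i=u(\xi_i),\qquad q=\frac1N\sum_{i=1}^Nu_i,\qquad g=\sqrt N\,q,\qquad Q=\frac1NX^TX.
\]
The matrix $Q$ has unit diagonal, and its other entries are the \emph{overlaps} $q_{ab}=q_{ba}$.
The overlap vector of $X\sigma$ is $Sq$.

We denote by $\mu_q$ the law on $\{-1,1\}^k$ of the signs of a centred Gaussian vector with correlations $q$.
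The rows of $JX$ are independent and Gaussian.
Since $J_{ii}=0$, the $i$th row has covariance matrix and correlations
\[
 Q_i=Q-\frac1N\xi_i^T\xi_i,\qquad q^{(i)}=\frac{Nq-u_i}{N-1}.
\]
Consequently
\begin{equation}\label{eq:prob}
 \Pb[X\text{ solves \eqref{eq:cyc}}]=\prod_{i=1}^N\mu_{q^{(i)}}(\xi_i\sigma).
\end{equation}

\section{Tools and Methods}

\subsection{Signs of Gaussian vectors}

By Sheppard's formula, if $\eta$ has law $\mu_q$, then
\begin{equation}\label{eq:shep}
 \E[\eta_a\eta_b]=\psi(q_{ab}),\qquad \psi(t)=\frac2\pi\arcsin t.
\end{equation}
The function $\psi$ is convex on $[0,1]$ and $\psi(1/2)=1/3$. Therefore
\begin{equation}\label{eq:psi}
 \psi(t)\leq\tfrac23t\quad(0\leq t\leq\tfrac12),
 \qquad
 1-\psi(t)\geq\tfrac43(1-t)\quad(\tfrac12\leq t\leq1).
\end{equation}

\begin{lem}\label{lem:rank}
Let $Q$ be positive semidefinite, with pseudoinverse $Q^+$. Let $v$ be a column vector in its range with $\ell=v^TQ^+v\leq1/2$.
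Then the centred Gaussian law with covariance $Q-vv^T$ is at most $e^\ell$ times the one with covariance $Q$.
\end{lem}

\begin{proof}
In suitable coordinates on the range of $Q$, the second law is standard and the first differs from it only in that one variance equals $1-\ell$.
The ratio of the densities is at most $(1-\ell)^{-1/2}\leq e^\ell$.
\end{proof}

The next lemma comes from Kibble's form of the Mehler expansion \cite{Kibb}.
We include the proof because we need a remainder that is uniform in $k$.

\begin{lem}\label{lem:orth}
If $\|q\|_1\leq1/10$, then for every $\eta\in\{-1,1\}^k$
\[
 \log\big(2^k\mu_q(\eta)\big)
 =\kappa\langle q,u(\eta)\rangle-\frac{\kappa^2}2|q|^2
 -\kappa^2\sum_{a<a'}\sum_{b\neq a,a'}q_{ab}q_{ba'}\eta_a\eta_{a'}+O(\|q\|_1^3).
\]
\end{lem}

\begin{proof}
Differentiating the Gaussian density in $q_{ab}$ has the same effect as differentiating it once in each of the variables $a$ and $b$.
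The Taylor series of $2^k\mu_q(\eta)$ at $q=0$ is therefore
\begin{equation}\label{eq:kib}
 \sum_{(n_{ab})}\ \prod_{a<b}\frac{q_{ab}^{n_{ab}}}{n_{ab}!}\ \prod_a b_{d_a}(\eta_a),
 \qquad
 b_n(\epsilon)=\E\big[(1+\epsilon\sign Z)\,He_n(Z)\big].
\end{equation}
Here $(n_{ab})$ runs over the loopless multigraphs on $k$ vertices, $d_a$ is the degree of $a$, $Z$ is standard Gaussian, and $He_n$ is the monic Hermite polynomial.
We have $b_0=1$, $b_1=\epsilon\sqrt\kappa$, $b_2=0$ and $|b_n|\leq\sqrt{n!}$.

If the multigraph has $n$ edges, then $d_a\leq n$ and $\sum_ad_a=2n$.
Since $d_a!\leq(n!)^{d_a/n}$, this gives $\prod_a|b_{d_a}|\leq n!$.
By the multinomial theorem, the terms of degree $n$ have total absolute value at most $\|q\|_1^n$.
The function $t\mapsto\mu_{tq}(\eta)$ is real analytic for $|t|\,\|q\|_1<1$, because the correlation matrix is positive definite there.
Hence \eqref{eq:kib} converges to $2^k\mu_q(\eta)$.

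The term of degree one is $\kappa\langle q,u(\eta)\rangle$.
As $b_2=0$, the term of degree two is $\kappa^2\sum q_eq_{e'}u_e(\eta)u_{e'}(\eta)$, summed over unordered pairs of disjoint edges.
On taking the logarithm, this cancels the contribution of disjoint edges to $-\frac12\kappa^2\langle q,u(\eta)\rangle^2$.
Equal edges and adjacent edges give the two quadratic terms in the statement.
\end{proof}

\subsection{Powers of $J$}

Let $G=J+\Delta$, where $\Delta$ is diagonal and independent of $J$, with independent centred Gaussian entries of variance $1/N$.
Then $G$ is a real Ginibre matrix. We use three known facts about it.
\begin{itemize}
\item $\|G\|\to2$ in probability.
\item For fixed $a\geq1$ and any deterministic sequences of unit vectors $v,w$, we have $v^TG^aw\to0$ in probability \cite{Tao}.
\item In the unit disk, $\det(I-zG)$ converges in law, locally uniformly, to $\sqrt{1-z^2}\exp(-\sum_{r\geq1}Z_rz^r/\sqrt r)$, where the $Z_r$ are independent standard Gaussian variables \cite{BordChafGarc}. In particular, $(\tr G^r)_r$ converges in law to $(\sqrt rZ_r+1_{\{r\text{ even}\}})_r$.
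\end{itemize}

\begin{lem}\label{lem:powers}
We have $\|J\|\leq3$ with probability tending to one. For fixed $a\geq1$:
\begin{itemize}
\item[(i)] $v^TJ^aw\to0$ in probability, uniformly over deterministic unit vectors $v,w$;
\item[(ii)] $N^{-1}\sum_i((J^a)_{ii})^2\to0$ in probability;
\item[(iii)] $(\tr J^r)_r$ converges in law to $(T_r)_r$.
\end{itemize}
\end{lem}

\begin{proof}
The norm bound and (i) follow from $\|\Delta\|=o_P(1)$.
Part (ii) follows from (i), since $|(J^a)_{ii}|\leq3^a$ when $\|J\|\leq3$.

For (iii), let $r\geq2$ and expand $\tr(J+\Delta)^r$ in powers of $\Delta$.
Conditionally on $J$, the linear term is centred and has variance $r^2N^{-1}\sum_i((J^{r-1})_{ii})^2=o_P(1)$.
A quadratic term $\tr(\Delta J^a\Delta J^b)$, with $a+b=r-2$, has conditional variance $O_P(1/N)$ and conditional mean $N^{-1}\sum_i(J^a)_{ii}(J^b)_{ii}$.
This mean is $1$ if $r=2$ and $o_P(1)$ otherwise.
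The other terms are $O_P(\|\Delta\|\|\Delta\|_F^2)=o_P(1)$.
Thus $\tr J^r=\tr G^r-1_{\{r=2\}}+o_P(1)$.
\end{proof}

\subsection{Concentration inequalities}

We use Chernoff's bound for a binomial variable $B$ of mean $m$,
\begin{equation}\label{eq:cher}
 \Pb[B\leq m-t]\leq e^{-t^2/(2m)},
\end{equation}
and Hoeffding's bound for a sum $Y$ of at most $N$ independent variables with values in $[-b,b]$,
\begin{equation}\label{eq:hoef}
 \Pb[|Y-\E Y|\geq t]\leq2e^{-t^2/(2Nb^2)}.
\end{equation}

\section{Analysis of the cyclic equation}

\subsection{Self-consistent equation and concentration of the overlaps}

In view of \eqref{eq:shep}, the overlaps of a solution should satisfy $Sq\approx\psi(q)$, with $\psi$ applied to each coordinate.
The matrix $S$ preserves $\|\cdot\|_\infty$, whereas $\psi$ decreases it.
We now make this quantitative, including the case where two columns differ in a single entry.

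\begin{proof}[Proof of Theorem~\ref{thm:moment}(i)]
Fix a possible value of $q$ such that $t=\|q\|_\infty$ satisfies
\[
 N^{2\gamma-1/2}<t\leq1-2/N.
\]
The upper bound holds for every proper $X$.
There are at most $(N+1)^d$ such values.

For $X$ with overlaps $q$, the numbers $\ell_i=\xi_iQ^+\xi_i^T/N$ are nonnegative and sum to the rank of $Q$, which is at most $k$.
So there is a set $I$ of $2k$ rows outside which $\ell_i\leq1/2$.
By \eqref{eq:prob} and Lemma~\ref{lem:rank},
\[
 \Pb[X\text{ solves \eqref{eq:cyc}}]\leq e^k\prod_{i\notin I}\mu_q(\xi_i\sigma).
\]

Choose a pair $e$ and a sign $\epsilon$ with $(Sq)_e=\epsilon t$.
Every $X$ with overlaps $q$ has exactly $N(1-t)/2$ rows for which $u_e(\xi_i\sigma)=-\epsilon$.
Sum first over $I$ and the rows in $I$, and then over the other rows.
The map $\xi\mapsto\xi\sigma$ is a bijection and $q$ is fixed, so the last sum is a probability for independent samples from $\mu_q$.
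The mean number of solutions with overlaps $q$ is thus at most
\begin{equation}\label{eq:bin}
 e^kN^{2k}2^{2k^2}\ \Pb\big[B\leq N(1-t)/2\big],
\end{equation}
where $B$ is binomial with $N-2k$ trials and success probability $(1-\epsilon\psi(q_e))/2$.

This success probability is at least $(1-\psi(t))/2$, and by monotonicity we may assume equality.
The mean of $B$ is then
\[
 m=(N-2k)\frac{1-\psi(t)}2=(N-2k)\frac{\arccos t}{\pi}.
\]

If $t\leq1/2$, then \eqref{eq:psi} gives $m-N(1-t)/2\geq Nt/6-k\geq Nt/7$.
By \eqref{eq:cher}, the probability in \eqref{eq:bin} is at most $\exp(-Nt^2/49)\leq\exp(-N^{4\gamma}/49)$.

If $t>1/2$, then \eqref{eq:psi} gives $N(1-t)/2\leq\frac45m$.
Moreover $m\geq c\sqrt N$, because $t\leq1-2/N$.
The probability is then at most $\exp(-m/50)\leq\exp(-c\sqrt N)$.

The prefactor in \eqref{eq:bin} and the number of values of $q$ are both at most $\exp(CN^{2\gamma}\log N)$.
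Since $4\gamma=2/25$, the claim follows.
\end{proof}

\subsection{Precise asymptotics}

In this subsection $X$ is uniformly distributed on $\{-1,1\}^{N\times k}$, and $\E_X$ denotes the corresponding expectation.
The vectors $u_i$ are independent and centred, with covariance matrix $I$.
We need the following comparison with a Gaussian integral, which is proved in the Appendix.

\begin{pr}\label{pr:gauss}
Let $2\leq k\leq N^\gamma$, and let $A$ be a symmetric $d\times d$ matrix with spectrum in $[-2,0.9]$. Then
\[
 \E_X\big[e^{\frac12\langle g,Ag\rangle}1_{\{|g|\leq N^{3\gamma}\}}\big]
 =\det(I-A)^{-1/2}\big(1+O(N^{-1/10})\big).
\]
\end{pr}

\begin{proof}[Proof of Theorem~\ref{thm:moment}(ii)]
For $k=1$, \eqref{eq:prob} gives $\E\Nc_\sigma=1$. Let $k\geq2$.
Since $S$ is orthogonal, $a_\sigma\geq e^{-Cd}$.
Additive errors of size $\exp(-cN^{4\gamma})$ may therefore be ignored.

If $|g|>N^{3\gamma}$, then $\|q\|_\infty>N^{2\gamma-1/2}$, so proper solutions of this kind are negligible by part (i).
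If $|g|\leq N^{3\gamma}$, then $X$ is proper.
By \eqref{eq:prob} it remains to evaluate
\[
 \E_X\big[W1_{\{|g|\leq N^{3\gamma}\}}\big],\qquad W=\prod_{i=1}^N2^k\mu_{q^{(i)}}(\xi_i\sigma).
\]

Suppose that $|g|\leq N^{3\gamma}$ and put $\delta=N^{4\gamma-1/2}$.
Then $\|q\|_1\leq\delta$ and $\|q^{(i)}-q\|_1\leq2d/(N-1)\leq\delta$.
We apply Lemma~\ref{lem:orth} to each factor of $W$.
The linear terms add up to
\[
 \kappa\sum_i\langle q^{(i)},Su_i\rangle
 =\frac{\kappa N}{N-1}\big(\langle g,Sg\rangle-\Theta\big),
 \qquad
 \Theta=\frac1N\sum_i\langle u_i,Su_i\rangle.
\]
In the quadratic terms we replace $q^{(i)}$ by $q$, with a total error $O(d\delta)$.
They then add up to
\[
 -\frac{\kappa^2}2|g|^2-\kappa^2N\sum_{a<a'}\sum_{b\neq a,a'}q_{ab}q_{ba'}(Sq)_{aa'}
 =-\frac{\kappa^2}2|g|^2+O(N\delta^3).
\]
The remainders also contribute $O(N\delta^3)$, and $N\delta^3=N^{-0.26}$. Hence
\begin{equation}\label{eq:W}
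 W=\exp\Big(\frac12\langle g,Ag\rangle-\kappa\Theta+O(N^{-1/4})\Big),
 \qquad
 A=\kappa(S+S^T)-\kappa^2I.
\end{equation}

The variable $\Theta$ has mean $\tr S$.
By \eqref{eq:hoef} with $b=d$, the event $|\Theta-\tr S|>N^{-1/10}$ has probability at most $2\exp(-N^{0.72}/2)$.
When $|g|\leq N^{3\gamma}$, the right-hand side of \eqref{eq:W} is at most $\exp(CN^{6\gamma})$, and this remains true with $\tr S$ in place of $\Theta$.
So we may make this replacement, at the cost of a relative error $O(N^{-1/10})$ and a negligible additive error.

Finally,
\[
 I-A=(I-\kappa S)^T(I-\kappa S).
\]
The spectrum of $A$ thus lies in $[1-(1+\kappa)^2,\,1-(1-\kappa)^2]\subset[-2,0.9]$.
Also $\det(I-A)^{1/2}=\det(I-\kappa S)$, since the latter is positive.
Proposition~\ref{pr:gauss} now gives the result.
\end{proof}

\subsection{Traces in the presence of cycles}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
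Let $X=X_N$ be any deterministic sequence with $\|q\|_\infty\to0$, and condition $J$ on the event \eqref{eq:cyc}.
By Theorem~\ref{thm:moment}, it suffices to show that $(\tr J^r)_{r\geq2}$ then converges in law to $(T_r+\kappa^{r/2}t_r)_{r\geq2}$.

The rows $h_i$ of $H=JX$ remain independent.
Each is a centred Gaussian vector of covariance $Q_i$, conditioned on having signs $\xi_i\sigma$.
Since $k$ is fixed and $Q_i\to I$ uniformly in $i$, the second moments of $h_i$ are bounded and $\E h_i=\sqrt\kappa\,\xi_i\sigma+o(1)$ uniformly in $i$.
Therefore
\begin{equation}\label{eq:H}
 \|H\|_F=O_P(\sqrt N),\qquad \frac1NX^TH=\sqrt\kappa\,\sigma+o_P(1).
\end{equation}

Let $\tilde J$ have the unconditioned law of $J$ and be independent of $H$.
Let $V$ be the $N\times k$ matrix with rows $(h_i-\tilde J_iX)Q_i^{-1}$, where $\tilde J_i$ is the $i$th row of $\tilde J$.
Gaussian regression in each row shows that the conditioned matrix can be realised as
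\[
 J=\hat J-D,\qquad \hat J=\tilde J+\frac1NVX^T,
\]
where $D$ is the diagonal part of $VX^T/N$.
We have
\[
 \|V-(H-\tilde JX)\|_F=o_P(\sqrt N),\qquad
 \|\hat J-\tilde J\|_F=O_P(1),\qquad
 \|D\|_F=O_P(N^{-1/2}).
\]

Consider the $k\times k$ matrices $K_a=X^T\tilde J^aV/N$.
By \eqref{eq:H} and Lemma~\ref{lem:powers}(i), applied conditionally on $H$,
\[
 K_0=\sqrt\kappa\,\sigma+o_P(1),\qquad K_a=o_P(1)\quad(a\geq1).
\]
Expand $\tr\hat J^r$ and use the cyclicity of the trace.
Apart from $\tr\tilde J^r$ and $\tr K_0^r$, every term is the trace of a product of matrices $K_a$ in which some $a$ is positive.
Hence
\[
 \tr\hat J^r=\tr\tilde J^r+\kappa^{r/2}t_r+o_P(1).
\]

It remains to remove $D$. For $r\geq2$,
\[
 \tr J^r=\tr\hat J^r-r\tr(D\hat J^{r-1})+O_P(\|D\|_F^2).
\]
We have $\|\hat J^{r-1}-\tilde J^{r-1}\|_F=O_P(1)$, so Lemma~\ref{lem:powers}(ii) shows that the diagonal of $\hat J^{r-1}$ has Euclidean norm $o_P(\sqrt N)$.
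By the Cauchy--Schwarz inequality, $\tr(D\hat J^{r-1})=o_P(1)$.
Lemma~\ref{lem:powers}(iii), applied to $\tilde J$, finishes the proof.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{pr:gauss}}

We use Lindeberg's replacement method with a stopping time, so that the errors are relative rather than additive.

Let $Z$ be a standard Gaussian vector in $\RR^d$. For $0\leq t\leq1$ define
\[
 f_t(y)=\E\exp\Big(\frac12\langle y+\sqrt tZ,A(y+\sqrt tZ)\rangle\Big)
 =\det(I-tA)^{-1/2}e^{\frac12\langle y,A_ty\rangle},
\]
where $A_t=A(I-tA)^{-1}$.
Define $f'_t$ in the same way from $A'=A+\frac1{20}I$.
Both $A_t$ and $A'_t$ have norm at most $20$.

Put $g_n=N^{-1/2}\sum_{i\leq n}u_i$ and $R=N^{5\gamma}$.
Let $\tau$ be the first $n$ with $|g_n|>R$, or $N$ if there is none.

\paragraph{Step 1.}
Let $|y|\leq R$ and $\varepsilon=R\sqrt{d/N}\leq N^{6\gamma-1/2}$. We have
\[
 \frac{f_t(y+v)}{f_t(y)}=\exp\Big(\langle A_ty,v\rangle+\frac12\langle v,A_tv\rangle\Big).
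\]
For $v=u_i/\sqrt N$, the two terms in the exponent are $O(\varepsilon)$ and $O(\varepsilon^2)$.
The expectation of the ratio is therefore
\[
 1+\frac{|A_ty|^2+\tr A_t}{2N}+O(\varepsilon^3).
\]
For $v=Z/\sqrt N$, the expectation is
\[
 \det(I-A_t/N)^{-1/2}\exp\Big(\frac1{2N}\langle A_ty,(I-A_t/N)^{-1}A_ty\rangle\Big),
\]
which has the same expansion.
Thus, for $t\leq1-1/N$,
\[
 \E_Xf_t(y+u_i/\sqrt N)=f_{t+1/N}(y)\big(1+O(\varepsilon^3)\big).
\]
We apply this at each step before $\tau$. Since $N\varepsilon^3\leq N^{-0.14}$, we get
\begin{equation}\label{eq:stop}
 \E_Xf_{1-\tau/N}(g_\tau)=\det(I-A)^{-1/2}\big(1+O(N^{-0.14})\big).
\end{equation}
The same argument for $A'$ gives $\E_Xf'_{1-\tau/N}(g_\tau)\leq e^{Cd}$.

\paragraph{Step 2.}
The derivative of $a\mapsto a/(1-ta)$ is at least $1/9$ on $[-2,0.95]$.
Hence $f'_t(y)\geq f_t(y)e^{|y|^2/400}$.
The event $|g_\tau|>N^{3\gamma}$ therefore contributes at most $\exp(Cd-N^{6\gamma}/400)$ to the left-hand side of \eqref{eq:stop}.
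On the complementary event we have $\tau=N$, so the remaining contribution is
\[
 \E_X\big[e^{\frac12\langle g,Ag\rangle}\,1_{\{|g|\leq N^{3\gamma}\}}\,1_{\{\max_n|g_n|\leq R\}}\big].
\]

\paragraph{Step 3.}
Applying \eqref{eq:hoef} to each coordinate of each $g_n$ gives
\[
 \Pb\big[\max_n|g_n|>R\big]\leq2Nd\,e^{-R^2/(2d)}\leq2Nd\,e^{-N^{8\gamma}/2}.
\]
The integrand in Step~2 is at most $e^{N^{6\gamma}}$, so the last indicator can be removed with an error $\exp(-cN^{8\gamma})$.
Since $\det(I-A)^{-1/2}\geq3^{-d/2}$, the errors in Steps~2 and~3 are negligible compared with the right-hand side of \eqref{eq:stop}. \qed

\end{document}
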